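\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{{\bf M}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[optimal gradient estimate]{\bf The optimal local gradient estimate
for bounded solutions of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, to leading order, the best bound in the local gradient estimate of
Souplet and Zhang for solutions $0<u\le M$ of the heat equation on manifolds
with $\Ric\ge-k$. The bound is explicit, and its ratio to the best possible
one tends to $1$ as $M/u\to\infty$, uniformly in the curvature and in the size
of the cylinder. Unlike in earlier estimates, no logarithm multiplies the
curvature term, which is exactly the constant $\sqrt{(n-1)k}$ of Yau's estimate
for harmonic functions. We also obtain the optimal order for every value of
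$M/u$, which answers a question of Chabi and Souplet. The proof rests on a
Li--Yau inequality with the optimal curvature constant, in which the classical
$nk$ is replaced by $(n-1)k$. As an application we bound the gradient of the
logarithm of the heat kernel for all times.
\end{abstract}
\maketitle

\section{\bf Introduction and main results}

In this paper $\M$ is a complete connected Riemannian manifold of dimension
$n\ge2$, and $k\ge0$. The letters $c,c_0,c_1$ denote positive constants that
depend only on $n$. A solution is a smooth solution of $u_t=\Delta u$. We write
\[
Q_{R,T}=B(x_0,R)\times(t_0-T,t_0],\qquad \mu=\sqrt{(n-1)k},
\]
and $L=\ln(M/u)$ when $0<u\le M$. Three theorems mark the development of
gradient estimates for the heat equation that involve no time derivative.

\medskip
{\it {\bf Theorem} (Hamilton \cite{H}; Kotschwar \cite{K} for noncompact $\M$).
If $\Ric\ge-k$ and $0<u\le M$ is a solution on $\M\times(0,\infty)$, then
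\begin{equation}\label{ham}
\frac{|\nabla u|^2}{u^2}\le\Big(\frac1t+2k\Big)L .
\end{equation}}

{\it {\bf Theorem} (Souplet--Zhang \cite{SZ}). If $\Ric\ge-k$ and $0<u\le M$ is
a solution in $Q_{R,T}$, then in $Q_{R/2,T/2}$
\begin{equation}\label{sz}
\frac{|\nabla u|}{u}\le c\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big)(1+L).
\end{equation}}

{\it {\bf Theorem} (Chabi--Souplet \cite{CS}). Under the same assumptions, in
$Q_{R/2,T/2}$
\begin{equation}\label{cs}
\frac{|\nabla u|}{u}\le c\begin{cases}
\dfrac LR+\Big(\dfrac1{\sqrt T}+\sqrt k\Big)\sqrt L, & L>1/2,\\[3mm]
L\Big[\dfrac{|\ln L|}R+\Big(\dfrac1{\sqrt T}+\sqrt k\Big)\sqrt{|\ln L|}\Big],
& L\le1/2 .\end{cases}
\end{equation}}

Estimate \eqref{cs} also sharpens an intermediate result of Dung and Dung
\cite{DD}, and it is the best local estimate known to us. Chabi and Souplet ask
for the best possible one. They show that for $k=0$ and $L>1/2$ their bound is
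optimal up to the factor $c$, and they leave open whether the factors $|\ln L|$
are needed.

Two further matters are left open by these theorems. One is the value of the
constants in the local estimates. The other is the role of curvature. In all
three theorems $\sqrt k$ is multiplied by an unbounded function of $L$. Yet a
positive harmonic function on $\M$ satisfies Yau's estimate, whose sharp form is
$|\nabla u|/u\le\mu$ (see Li and Wang \cite{LW}, and Munteanu \cite{Mu} for a
local version).

We show that the answer to all these questions is given by the function
\begin{equation}\label{Phi}
\Phi(L)=\mu+\max\Bigg\{\sqrt{\frac LT},\ \ \frac LR+\sqrt{\frac{L^2}{R^2}+\frac{\mu L}R}\Bigg\}.
\end{equation}

\begin{theorem}\label{T1}
Suppose that $\Ric\ge-k$ in $B(x_0,R)$ and that $0<u\le M$ is a solution in
$Q_{R,T}$. Then at $(x_0,t_0)$
\begin{equation}\label{main}
\frac{|\nabla u|}u\le\Phi\big((\sqrt L+c)^2\big).
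\end{equation}
In particular, in $Q_{R/2,T/2}$,
\begin{equation}\label{order}
\frac{|\nabla u|}u\le c\Big(\sqrt k+\sqrt{\frac{1+L}T}+\frac{1+L}R\Big).
\end{equation}

Suppose now that $\Ric\ge-k$ on $\M$ and that $u$ is a positive solution on
$\M\times(0,\infty)$. If $u\le M$, then
\begin{equation}\label{global}
\frac{|\nabla u|}u\le\sqrt{(n-1)k}+\sqrt{\frac1t\ln\frac Mu}+\frac c{\sqrt t}.
\end{equation}
Whether or not $u$ is bounded,
\begin{equation}\label{unb}
\frac{|\nabla u(x,t)|}{u(x,t)}\le c\sqrt k+\frac c{\sqrt t}
\Big(1+\ln_+\frac{u(x,2t)}{u(x,t)}\Big)^{1/2}.
\end{equation}
\end{theorem}

Estimate \eqref{unb} improves \cite[(1.5)]{SZ}, where $k=0$ and the logarithm
has exponent $1$. The next theorem says that $\Phi$ cannot be improved. For fixed
$n,k,R,T$ and $L>0$, let $\Gamma(L)$ be the supremum of
$(|\nabla u|/u)(x_0,t_0)$ over all $\M,x_0,u$ as in the first part of
Theorem~\ref{T1} with $u(x_0,t_0)=Me^{-L}$.

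\begin{theorem}\label{T2}
The following hold for all $k\ge0$ and $R,T>0$.

(a). For $L\ge2$,
\[
1-\frac{c\ln L}{\sqrt L}\le\frac{\Gamma(L)}{\Phi(L)}\le1+\frac c{\sqrt L}.
\]

(b). For $L\ge\ln2$ we have $c^{-1}\le\Gamma(L)/\Phi(L)\le c$. For
$0<L\le\ln2$ we have
\[
c^{-1}\le\frac{\Gamma(L)}{L\,\Phi(|\ln L|)}\le c,
\]
and this ratio tends to $1$ as $L\to0$, uniformly in $k,R,T$.
\end{theorem}

All the lower bounds are realized on one manifold depending only on $n$ and $k$,
which is ${\bf R}^n$ when $k=0$. Thus, in \eqref{cs}, the powers of $|\ln L|$
attached to $R$ and $T$ are necessary, while the factors $\sqrt L$ and
$\sqrt{|\ln L|}$ attached to $\sqrt k$ can be deleted.

\medskip
{\it Remark 1.1.} Given $\ell>0$, let $\tau(\ell)$ be the largest $\tau\le T$
with $\mu\tau+2\ell\sqrt\tau\le R$. Solving a quadratic equation gives
\begin{equation}\label{tau}
\Phi(\ell^2)=\mu+\ell/\sqrt{\tau(\ell)} .
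\end{equation}
So the local estimate is the global one, with $t$ replaced by the time that an
amount $e^{-\ell^2}$ of heat needs to reach $x_0$ from the parabolic boundary.

\medskip
{\it Remark 1.2.} We do not know whether the term $c/\sqrt t$ can be dropped
from \eqref{global}. For $k=0$ it can, by \eqref{ham}, and in that case the
exact global bound is due to Bakry and Ledoux \cite{BL}. Remark 2.1 shows that on
closed manifolds it can be dropped at the price of replacing $n-1$ by $n$.

\medskip
The constant $\mu$ in Theorem~\ref{T1} comes from the following form of the
Li--Yau inequality.

\begin{theorem}\label{T3}
Suppose that $\Ric\ge-k$ in $B(x_0,R)$ and that $u$ is a positive solution in
$Q_{R,T}$. Let $\alpha>1$ and $\nu=\mu+1/R$. Then at $(x_0,t_0)$
\begin{equation}\label{LYloc}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}u\le\frac{\alpha^2\nu^2}{4(\alpha-1)}
+c\alpha^3\Big(\frac1T+\frac{\alpha\nu}{(\alpha-1)R}\Big).
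\end{equation}
In particular, if $\Ric\ge-k$ on $\M$, every positive solution on
$\M\times(0,\infty)$ satisfies
\begin{equation}\label{LYglob}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{u_t}u\le\frac{(n-1)\alpha^2k}{4(\alpha-1)}+\frac{c\alpha^3}t .
\end{equation}
\end{theorem}

Davies' improvement \cite{D} of the Li--Yau inequality \cite{LY} has $n$ in place
of $n-1$. The refinements in \cite{BQ,LX,BBG} keep that constant as $t\to\infty$.
Yu and Zhao \cite{YZ} obtained $n-1$, with a better coefficient of $1/t$, in
constant curvature by means of the explicit heat kernel. They asked whether the
Li--Yau inequalities of hyperbolic space hold under a Ricci bound alone. Estimate
\eqref{LYglob} confirms this for the curvature term.

That term is optimal for every $\alpha$. On the hyperbolic space with $\Ric=-k$,
take a Busemann function $b$ with $\Delta b=-\mu$, and let
$P=\alpha\mu/(2\alpha-2)$. For the solution $u=e^{Pb+P(P-\mu)t}$, the left side of
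\eqref{LYglob} equals the first term on the right.

Finally, we apply Theorem~\ref{T1} to the heat kernel $G(x,y,t)$.

\begin{theorem}\label{T4}
If $\Ric\ge-k$ on $\M$, then for all $x,y\in\M$ and $t>0$
\[
\frac{|\nabla_xG(x,y,t)|}{G(x,y,t)}\le\frac{d(x,y)}{2t}+c\Big(\frac1{\sqrt t}+\sqrt k\Big).
\]
\end{theorem}

For $k=0$, bounds of this kind are in \cite{SZ,K,X,CS}. The point here is that
for $k>0$ the curvature term does not grow with $t$.

\medskip
Our proofs use several known ideas. Treating the Hessian separately in the
direction of the gradient is the device behind the sharp elliptic estimate
\cite{LW}. In the parabolic case it requires a lower bound on $(\ln u)_{tt}$,
which is Lemma~\ref{L1}. That lemma is a finite-time counterpart of the complete
monotonicity used for ancient solutions by Lin and Zhang \cite{LZ}, and it relies
on the classical representation of multiply monotone functions \cite{W}. The
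entropy bound \eqref{entropy} is standard in the semigroup method \cite{BBG}. Our
use of it was suggested by the inequalities between entropy, drift and volume
growth for Brownian motion (see \cite{Le}).

\section{\bf Proof of Theorems 1.1--1.4}

We begin with a lemma, continue with Theorem~\ref{T3}, and then prove
Theorems~\ref{T1}, \ref{T2} and \ref{T4}.

The following facts are standard. If $\Ric\ge-k$ in $B(y,r)$ and $v$ is a positive
solution in $B(y,r)\times(t-\tau,t]$, the local Li--Yau inequality \cite{LY} gives
\begin{equation}\label{LY0}
\frac{v_t}v(y,t)\ge-c\Big(k+\frac1\tau+\frac1{r^2}\Big).
\end{equation}
If $\Ric\ge-k$ on $\M$ and $v$ is a positive solution on $\M\times(0,\infty)$, then
for $0<s<t$ and $\alpha>1$ (see \cite{LY} and \cite[Section 5.3]{D})
\begin{equation}\label{harnack}
v(z,s)\le v(x,t)\Big(\frac ts\Big)^{n\alpha/2}
\exp\Big(\frac{\alpha\, d(x,z)^2}{4(t-s)}+\frac{n\alpha k(t-s)}{4(\alpha-1)}\Big).
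\end{equation}
If $\Ric\ge-k$ in $B(x_0,R)$, then $d=d(\cdot,x_0)$ satisfies there
\begin{equation}\label{lap}
\Delta d\le\frac{n-1}d+\mu .
\end{equation}
In maximum principle arguments the cut locus is handled by Calabi's trick, as in
\cite{LY}.

\begin{lemma}\label{L1}
Suppose that $\Ric\ge-k$ in $B(x,r)$ and that $u=e^f$ is a positive solution in
$B(x,r)\times(t-\tau,t]$. Put $\Lambda_0=k+\tau^{-1}+r^{-2}$ and
$\Lambda=\Lambda_0+|f_t(x,t)|$. Then
\begin{equation}\label{ftt}
f_{tt}(x,t)\ge-c\Lambda\Big(\frac1\tau+\frac{\sqrt\Lambda}r\Big).
\end{equation}
If in addition $u\le1$, then
\begin{equation}\label{ut}
u_t(x,t)^2\le c\Lambda_0\Big(\frac1\tau+\frac{\sqrt{\Lambda_0}}r\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\min(\Lambda\tau,r\sqrt\Lambda)\ge1$ and choose an integer
$j\in[N+1,N+2]$. For $0\le i\le j+1$ put
\[
\lambda_i=1-\frac i{2j+2},\qquad Q_i=B(x,\lambda_ir)\times(t-\lambda_i\tau,t].
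\]
By \eqref{LY0}, there is a number
\[
A=c\,(k+j/\tau+j^2/r^2)\le c\Lambda
\]
such that, whenever $v$ is a positive solution in $Q_i$, the solution $v_t+Av$ is
positive in $Q_{i+1}$. By induction, $(\partial_t+A)^iu>0$ in $Q_i$ for
$i\le j+1$. Hence $\phi(s)=e^{As}u(x,s)$ has nonnegative derivatives up to order
$j+1$ on $[t_1,t]$, where $t_1=t-\tau/2$.

Taylor's formula on this interval reads
\[
\phi(s)=\sum_{i=0}^j\frac{\phi^{(i)}(t_1)}{i!}(s-t_1)^i
+\int_{t_1}^t\frac{\phi^{(j+1)}(\sigma)}{j!}(s-\sigma)_+^j\,d\sigma .
\]
So $\phi$ is a superposition, with nonnegative weights, of the functions
$\psi=(s-t_1)^i$ and $\psi=(s-\sigma)_+^j$. At $s=t$ write $z=\psi'/\psi\ge0$.
Then $\psi''/\psi$ equals $z^2-2z/\tau$ in the first case and $(1-1/j)z^2$ in the
second. In both cases
\[
\psi''/\psi\ge(1-1/j)z^2-2z/\tau .
\]
The right side is convex in $z$. By Jensen's inequality, with weights
proportional to the contributions to $\phi(t)$, the same inequality holds for
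$\phi$, with $z$ replaced by $Z=\phi'/\phi=f_t+A\in[0,c\Lambda]$. Therefore
\[
f_{tt}=\frac{\phi''}\phi-Z^2\ge-\frac{Z^2}j-\frac{2Z}\tau
\ge-c\Big(\frac{\Lambda^2}N+\frac\Lambda\tau\Big),
\]
which is \eqref{ftt}.

Next put $E=\Lambda_0(\tau^{-1}+\sqrt{\Lambda_0}/r)$, so that
$E\ge\tau^{-2}+r^{-4}$. Apply \eqref{ftt}, with $\tau/2$ in place of $\tau$, at the
points of $\{x\}\times[t_1,t]$. By Young's inequality,
\[
\frac{u_{tt}}u=f_t^2+f_{tt}\ge f_t^2-c\Big(E+\frac{|f_t|}\tau+\frac{|f_t|^{3/2}}r\Big)\ge-cE .
\]
If $u\le1$, the same holds for the solution $2-u$. Thus $|u_{tt}|\le cE$ on
$\{x\}\times[t_1,t]$. Taylor's formula with the step
$\epsilon=\frac12E^{-1/2}\le\tau/2$ gives
$|u_t(x,t)|\le1/\epsilon+cE\epsilon\le c\sqrt E$.
\end{proof}

\medskip
{\bf Proof of Theorem 1.3.}

We may take $t_0=T$. After decreasing $R$ and $T$ slightly, we may also assume
that $u$ is smooth and positive on the closure of $Q_{R,T}$. Put $f=\ln u$,
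$p=|\nabla f|$ and
\[
P=\frac{\alpha\nu}{2(\alpha-1)}>\frac\nu2,\qquad
F=\frac{p^2}\alpha-f_t-\frac{\nu P}2 .
\]
Then $1/\alpha=1-\nu/(2P)$, and \eqref{LYloc} follows from
\begin{equation}\label{Fgoal}
F(x_0,T)\le c\alpha^2\Big(\frac1T+\frac PR\Big).
\end{equation}
The operator $\mathcal L=\partial_t-\Delta-2\nabla f\cdot\nabla$ annihilates $f_t$.
So Bochner's formula gives
\begin{equation}\label{boch}
\mathcal LF\le-\frac2\alpha\big(|\nabla^2f|^2-kp^2\big).
\end{equation}

Let $\delta=(R^2-d^2)/R$. In the ball we have $0<\delta\le R$,
$\delta\le2(R-d)$ and $|\nabla\delta|\le2$. By \eqref{lap},
$\Delta\delta\ge-2n\nu$. Let $K$ be the least number such that
\[
F\le\gamma:=K\Big(\frac1t+\frac{PR}{\delta^2}\Big)\quad\text{in }Q_{R,T}.
\]
To prove \eqref{Fgoal} it suffices to show $K\le c\alpha^2$. Suppose then that
$K>1$, and that $\epsilon=K^{-1/2}$ is such that $\alpha\epsilon$ is smaller than a
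suitable dimensional constant. We derive a contradiction.

Since $F$ is bounded and $\gamma$ blows up at the parabolic boundary, $F=\gamma$ at
some point $(x_1,t_1)\in Q_{R,T}$. All computations below are made at this point,
where
\begin{equation}\label{touch}
\nabla F=\nabla\gamma,\qquad F_t\ge\gamma_t,\qquad\Delta F\le\Delta\gamma .
\end{equation}
Put $D=\gamma+\frac\nu{2P}(p-P)^2>0$. The equality $F=\gamma$ says that
\begin{equation}\label{Df}
-\Delta f=p^2-f_t=\nu p+D .
\end{equation}
From $\gamma\le D$, $\delta\le R$, $\nu R\ge1$ and $PR\ge1/2$ we get
\begin{equation}\label{small}
\max\Big\{\frac1t,\ \frac P\delta,\ \frac1{2\delta^2},\ \frac P{\nu\delta^2}\Big\}\le\epsilon^2D .
\end{equation}
Consequently
\[
\frac p\delta\le\frac P\delta+\frac{|p-P|}\delta
\le\frac P\delta+\epsilon\frac{\nu(p-P)^2}{2P}+\frac P{2\epsilon\nu\delta^2}\le3\epsilon D .
\]
Differentiating $\gamma$, and using \eqref{small} and $\nu<2P$, we find
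\begin{equation}\label{dgamma}
|\gamma_t|\le\epsilon^2D^2,\qquad|\nabla\gamma|\le\frac{4D}\delta,\qquad
\Delta\gamma\le D\Big(\frac{24}{\delta^2}+\frac{4n\nu}\delta\Big)\le c\epsilon^2D^2 .
\end{equation}
Hence $\mathcal LF\ge\mathcal L\gamma\ge-c\epsilon D^2$, and \eqref{boch} yields
\begin{equation}\label{upper}
|\nabla^2f|^2-kp^2\le c\alpha\epsilon D^2 .
\end{equation}
We show that the left side is at least $D^2/(4n)$, which contradicts
\eqref{upper}.

{\it Case 1: $D\ge\nu p$.} Since $k\le\nu^2/(n-1)\le2\nu^2/n$, \eqref{Df} gives
\[
|\nabla^2f|^2-kp^2\ge\frac{(\nu p+D)^2-2\nu^2p^2}n\ge\frac{D^2}n .
\]

{\it Case 2: $D<\nu p$.} Then $(p-P)^2<2Pp$, so $P/4<p<4P$ and $D\le8P^2$. By
\eqref{Df} and \eqref{small}, each of $|f_t|$, $k$, $1/t$, $1/\delta^2$ is at most
$cP^2$, and $1/\delta\le4\epsilon P$. Lemma~\ref{L1}, applied in
$B(x_1,\delta/2)\times(0,t_1]$, gives
\[
f_{tt}\ge-cP^2\Big(\frac1t+\frac P\delta\Big)\ge-c\epsilon^2P^2D .
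\]
Choose an orthonormal frame with $e_1=\nabla f/p$. We now use the first two
relations in \eqref{touch} separately. Together with \eqref{dgamma} they give
\[
\frac{2p}\alpha f_{1t}\ge f_{tt}+\gamma_t\ge-c\epsilon^2P^2D,\qquad
\frac{2p}\alpha f_{11}=f_{1t}+\gamma_1\ge f_{1t}-c\epsilon PD .
\]
It follows that $f_{11}\ge-c(\alpha^2\epsilon^2+\alpha\epsilon)D\ge-D/2$. By
\eqref{Df},
\[
-\sum_{i\ge2}f_{ii}=\nu p+D+f_{11}\ge\nu p+D/2 .
\]
Therefore
\[
|\nabla^2f|^2\ge\frac{(\nu p+D/2)^2}{n-1}\ge kp^2+\frac{D^2}{4n}.
\]

This proves \eqref{Fgoal} and \eqref{LYloc}. Letting $R\to\infty$ gives
\eqref{LYglob}. \qed

\bigskip
{\bf Proof of Theorem 1.1.}

Normalize $M=1$ and $t_0=0$. Write $f=\ln u$, $u_0=u(x_0,0)=e^{-L}$ and
$h=\sqrt L+4$. We claim that
\begin{equation}\label{claim}
T\ge1,\quad R\ge\mu+2h+n+6\quad\Longrightarrow\quad|\nabla f|(x_0,0)\le\mu+h+c_1 .
\end{equation}
This implies \eqref{main}. Indeed, put $\ell=h+\max(c_1,n/2+3)$ and rescale
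parabolically so that $\tau(\ell)=1$. Then $T\ge1$ and $R\ge\mu+2\ell$. So
\eqref{claim} and \eqref{tau} give $|\nabla f|\le\mu+\ell=\Phi(\ell^2)$.

We use Theorem~\ref{T3} in the following form. There is $c_0\ge1$ such that, with
$\bar\mu=\mu+c_0$, every positive solution $v$ in a cylinder
$B(y,1)\times(t-1/h,t]$ with $B(y,1)\subset B(x_0,R)$ satisfies at $(y,t)$
\begin{equation}\label{LYuse}
|\nabla\ln v|^2-\partial_t\ln v\le\frac{\bar\mu}2\Big(\frac{|\nabla\ln v|^2}P+P\Big)
\quad\text{for all }P\ge\bar\mu+h .
\end{equation}
To see this, apply \eqref{Fgoal} with radius $1$, height $1/h$ and
$1/\alpha=1-(\mu+1)/(2P)$. Then $\alpha\le2$, and the error term is at most
$c(h+P)\le2cP$.

\medskip
{\it Step 1. A kernel and its tail.} Put
\[
S=1-\frac1h,\qquad R_1=S\mu+2h+n+2,\qquad \Omega=B(x_0,R_1+2).
\]
Let $G_\Omega$ be the minimal (Dirichlet) heat kernel of $\Omega$, and let
$\rho(y,s)=G_\Omega(x_0,y,s)$. This is a positive solution in
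$\Omega\times(0,\infty)$ with $\int_\Omega\rho\,dy\le1$. If $w$ is smooth on
$\Omega\times[-s,0]$, with $w\ge0$ and $w_t-\Delta w\ge0$, then Duhamel's formula on
an exhaustion of $\Omega$ gives
\begin{equation}\label{duh}
w(x_0,0)\ge\int_\Omega\rho(y,s)w(y,-s)\,dy
+\int_0^s\!\!\int_\Omega\rho(y,s')(w_t-\Delta w)(y,-s')\,dy\,ds' .
\end{equation}

By \eqref{lap}, the function $\sigma=\sqrt{1+d^2}$ satisfies $|\nabla\sigma|\le1$ and
$\Delta\sigma\le\mu+n$. Hence
\[
W(x,s)=\exp\big(h(h+\mu+n)s+h(\sigma(x)-R_1)\big)
\]
is a supersolution, and $W\ge1$ where $\sigma=R_1$. The solution
$1-\int_{B(x_0,R_1)}G_\Omega(x,y,s)\,dy$ is at most $1$, and its initial value
vanishes on $\{\sigma\le R_1\}$. By the maximum principle it is at most $W$ on this
set. Evaluating at $x_0$, we obtain
\begin{equation}\label{tail}
1-\int_{B(x_0,R_1)}\rho(y,s)\,dy\le e^{-h^2-h}\le e^{-h}u_0,\qquad0<s\le S .
\end{equation}

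\medskip
{\it Step 2. Averages of $u$ against the kernel.} Let
$\eta=\min\{1,(R_1+1-d)_+\}$. In the integrals below, $\rho$ and $g=\ln\rho$ are
evaluated at $(y,s)$, while $u$, $f$ and their derivatives are evaluated at
$(y,-s)$.

Apply \eqref{duh} to $u$ and to $w=-u\ln u$, for which
$w_t-\Delta w=|\nabla u|^2/u$. This gives
\begin{equation}\label{entropy}
\int_\Omega\rho u\,dy\le u_0,\qquad
\int_0^S\!\!\int_\Omega\rho\frac{|\nabla u|^2}u\,dy\,ds\le u_0L\le u_0h^2 .
\end{equation}

Each point of $\Omega\times[-S,0]$ is the top center of a cylinder in $Q_{R,T}$ of
radius $r=(\mu+h)/h$ and height $1/h$. For this cylinder
$\Lambda_0\le c(\mu+h)^2$. So \eqref{ut} gives
\[
|u_t|\le N:=c(\mu+h)\sqrt h\quad\text{in }\Omega\times[-S,0].
\]
Apply \eqref{duh} to the nonnegative solutions $N\pm u_t$ and use \eqref{tail}. We
get
\[
N\pm u_t(x_0,0)\ge N(1-e^{-h}u_0)\pm\int_\Omega\eta\rho u_t\,dy,
\]
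that is,
\begin{equation}\label{cons}
\Big|u_t(x_0,0)-\int_\Omega\eta\rho u_t\,dy\Big|\le Ne^{-h}u_0\le c(\mu+h)u_0,
\qquad0<s\le S .
\end{equation}

\medskip
{\it Step 3. An upper bound for $f_t(x_0,0)$.} Define
\[
\langle\varphi\rangle=\frac1{u_0}\int_{1/h}^S\!\int_\Omega\varphi\,\eta\rho u\,dy\,ds,
\qquad J=\langle f_t\rangle,\qquad P=\bar\mu+h .
\]
By \eqref{entropy}, $\langle1\rangle\le1$ and $\langle|\nabla f|^2\rangle\le h^2$.
An integration by parts in space gives
\[
J=\frac1{u_0}\iint\eta\rho\,\Delta u
=-\langle\nabla f\cdot\nabla g\rangle-\frac1{u_0}\iint\rho\,\nabla\eta\cdot\nabla u .
\]
Here $|\nabla\eta|\le1$, and $\nabla\eta$ vanishes in $B(x_0,R_1)$. By the
Cauchy--Schwarz inequality, \eqref{entropy}, \eqref{tail} and $u\le1$, the last term
is at most $he^{-h/2}\le1$ in absolute value. Hence
\begin{equation}\label{J1}
J\le h\langle|\nabla g|^2\rangle^{1/2}+1
\le\frac h{2P}\langle|\nabla g|^2\rangle+\frac{hP}2+1 .
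\end{equation}
An integration by parts in time, together with \eqref{entropy}, gives
\[
\langle g_s\rangle=J+\frac1{u_0}\Big[\int_\Omega\eta\rho u\,dy\Big]_{s=1/h}^{s=S}\le J+1 .
\]
Inequality \eqref{LYuse} applies to $\rho$ at all points of
$\operatorname{supp}\eta\times[1/h,S]$. Since $1-\bar\mu/(2P)=(P+h)/(2P)$, averaging it
yields
\begin{equation}\label{J2}
\frac{P+h}{2P}\langle|\nabla g|^2\rangle\le J+1+\frac{\bar\mu P}2 .
\end{equation}
Substitute \eqref{J2} into \eqref{J1} and multiply by $(P+h)/P$. Since
$\bar\mu+P+h=2P$, the result is
\[
J\le hP+1+\frac{2h}P\le hP+3 .
\]
On the other hand, \eqref{cons} shows that $(1-2/h)f_t(x_0,0)\le J+cP$. As $h\ge4$,
we conclude that
\begin{equation}\label{ft}
f_t(x_0,0)\le(h+c)(\bar\mu+h).
\end{equation}

\medskip
{\it Step 4. Conclusion.} Let $p=|\nabla f|(x_0,0)$. If $p\le\bar\mu+h$, then
\eqref{claim} holds. Otherwise we apply \eqref{LYuse} to $u$, with $p$ in the role of
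$P$, and use \eqref{ft}:
\[
p^2-\bar\mu p\le f_t(x_0,0)\le(h+c)p .
\]
Thus $p\le\bar\mu+h+c$. This proves \eqref{claim}, and with it \eqref{main}.

Since $\Phi(L)\le\frac32\mu+\max\{\sqrt{L/T},\,2L/R\}$, estimate \eqref{order} follows
by applying \eqref{main} at each point of $Q_{R/2,T/2}$. Letting $R\to\infty$ in
\eqref{main} gives \eqref{global}.

For \eqref{unb}, put $L_0=1+kt+\ln_+(u(x,2t)/u(x,t))$ and $R=\sqrt{L_0t}$. By
\eqref{harnack} with $\alpha=2$, we have $u\le e^{cL_0}u(x,t)$ in
$B(x,R)\times(t/2,t]$. So \eqref{order} gives
$|\nabla u|/u\le c\sqrt{L_0/t}$ at $(x,t)$. \qed

\bigskip
{\bf Proof of Theorem 1.2.}

Take $M=1$. The supremum $\Gamma(L)$ does not change if we admit all solutions with
$0\le u\le1$, because such a $u$ can be replaced by
$(1-\epsilon)u+\epsilon u(x_0,t_0)$. Note also that $\Phi$ is increasing and
\begin{equation}\label{homog}
\Phi(\lambda L)\le\lambda\Phi(L)\quad\text{for }\lambda\ge1 .
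\end{equation}

(a). The upper bound follows from \eqref{main} and \eqref{homog}. For the lower bound
we may assume that $L$ exceeds a large dimensional constant. Let
$\M={\bf R}\times{\bf R}^{n-1}$, with the complete metric
\[
d\xi^2+w(\xi)^{2/(n-1)}dy^2,\qquad w=\cosh^n(\mu\xi/n).
\]
Put $b=w'/w=\mu\tanh(\mu\xi/n)$, so that $b'=(\mu^2-b^2)/n\ge0$. The eigenvalues of
the Ricci tensor are
\[
-b'-\frac{b^2}{n-1}\qquad\text{and}\qquad-\frac{b'+b^2}{n-1},
\]
and both are at least $-\mu^2/(n-1)=-k$. For functions of $(\xi,t)$ the heat equation
is $u_t=u''+bu'$.

Let $h=\sqrt L-1$, $\tau=\tau(h)$, $q=h/\sqrt\tau$ and $a=\mu\tau+2h\sqrt\tau$. Let $u$
be the bounded solution whose value at $t=0$ is the indicator function of
$\{\xi>a\}$. If $\tau<T$, then $a=R$, and we extend $u$ by zero to
$\{\xi<a,\ t\le0\}$; the extension is a smooth solution. In either case $u$ is a
solution with $0\le u\le1$ in $Q_{R,T}$, for $t_0=\tau$ and any center $x_0$ in
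$\{\xi\le0\}$.

Define $\phi=e^{q\xi}$ for $\xi\ge0$ and $\phi=e^{q\xi}/w$ for $\xi\le0$. This function is
locally $C^{1,1}$, and
\[
\frac{\phi''+b\phi'}\phi=\begin{cases}q^2+bq,&\xi>0,\\ q^2-bq-b',&\xi<0 .\end{cases}
\]
Both expressions are at most $q(q+\mu)$. By comparison,
$u\le e^{q(q+\mu)t-qa}\phi$. Since $w\ge2^{-n}e^{\mu|\xi|}$, this gives
\begin{equation}\label{up}
u(\xi,\tau)\le2^ne^{-h^2+(\mu+q)\xi}\quad\text{for }\xi\le0 .
\end{equation}

The function $v=\sqrt w\,u\ge0$ satisfies $v_t=v''-(b'/2+b^2/4)v$, and
$b'/2+b^2/4\le\mu^2/4$ because $n\ge2$. Hence
\begin{equation}\label{low}
\begin{aligned}
u(0,\tau)&\ge2^{-n/2}e^{-\mu^2\tau/4}\int_a^\infty
\frac{e^{-\xi^2/4\tau+\mu\xi/2}}{\sqrt{4\pi\tau}}\,d\xi\\
&=\frac{2^{-n/2}}{\sqrt\pi}\int_h^\infty e^{-z^2}dz\ge\frac{e^{-h^2}}{ch}.
\end{aligned}
\end{equation}

As $L=h^2+2h+1$ is large, \eqref{low} gives $u(0,\tau)>e^{-L}$. Let $\xi_1$ be the
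largest negative number with $u(\xi_1,\tau)=e^{-L}$. By \eqref{up}, it exists and
$|\xi_1|\le(2h+1+n)/(\mu+q)$. The mean value theorem, applied to $\ln u(\cdot,\tau)$,
gives a point of $(\xi_1,0)$ at which $u\ge e^{-L}$ and
\[
\frac{u'}u\ge(\mu+q)\frac{2h+1-\ln(ch)}{2h+1+n}.
\]
Take $x_0$ with this $\xi$-coordinate, and multiply $u$ by a constant at most $1$ so
that $u(x_0,\tau)=e^{-L}$. By \eqref{tau} and \eqref{homog},
$\mu+q=\Phi(h^2)\ge(h^2/L)\Phi(L)$. This proves (a).

(b). Let $L\ge\ln2$. The bound $\Gamma\le c\Phi$ follows from \eqref{main} and
\eqref{homog}. By (a), there is $L_1=L_1(n)\ge2$ such that $\Gamma(L)\ge\Phi(L)/2$ for
$L\ge L_1$. Let $\ln2\le L\le L_1$. If $u$ is admissible for $L_1$, then
$\frac12u+e^{-L}-\frac12e^{-L_1}$ is admissible for $L$. Hence
\[
\Gamma(L)\ge\tfrac12e^{-L_1}\Gamma(L_1)\ge\tfrac14e^{-L_1}\Phi(L).
\]

Now let $0<L\le\ln2$. Replacing $u$ by $1-u$ shows that
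\[
\Gamma(L)=(e^L-1)\,\Gamma(L^*),\qquad L^*=-\ln(1-e^{-L})\ge\ln2 .
\]
The ratios $(e^L-1)/L$ and $L^*/|\ln L|$ lie between positive absolute constants, and
they tend to $1$ as $L\to0$. The remaining assertions follow from this, from
\eqref{homog}, and from the cases already treated. \qed

\bigskip
{\bf Proof of Theorem 1.4.}

We use the standard bounds (see \cite{LY,SC})
\[
\sup_zG(z,y,s)\le\frac{ce^{cks}}{|B(y,\sqrt s)|},\qquad
G(y,y,s)\ge\frac{e^{-cks}}{c\,|B(y,\sqrt s)|}.
\]
Fix $x,y,t$, and put
\[
X=\frac{d(x,y)}{\sqrt t},\qquad\kappa=1+\sqrt{kt},\qquad\epsilon=\frac1{4+X^2}.
\]
By these bounds and the semigroup property, $G(\cdot,y,\cdot)$ is bounded on
$\M\times(\epsilon t,\infty)$ by $M=ce^{ckt}G(y,y,\epsilon t)$. Apply \eqref{harnack}
between $(y,\epsilon t)$ and $(x,t)$, with $\alpha=1+\kappa/(\kappa+X)$. Since
$\epsilon X^2\le1$, we obtain
\[
\ln\frac M{G(x,y,t)}\le\frac{X^2}4+c(\kappa X+\kappa^2)\le\Big(\frac X2+c\kappa\Big)^2 .
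\]
Now \eqref{global}, with the time origin moved to $\epsilon t$, gives
\[
\frac{|\nabla_xG|}G(x,y,t)\le\mu+\frac{X/2+c\kappa}{\sqrt{(1-\epsilon)t}}
\le\frac X{2\sqrt t}+\frac{c\kappa}{\sqrt t}.
\]
This is the stated estimate. \qed

\bigskip
{\it Remark 2.1.} Let $\M$ be closed, with $\Ric\ge-k$, and let $0<u\le M$ be a
solution on $\M\times(0,\infty)$. Then
\begin{equation}\label{exact}
\frac{|\nabla u|}u\le\sqrt{nk}+\sqrt{\frac1t\ln\frac Mu}.
\end{equation}
To see this, fix $(x,t)$, and put $Y=(u_t/u)(x,t)$ and
\[
a(s)=\frac1{u(x,t)}\int_\M G(x,y,s)\frac{|\nabla u|^2}u(y,t-s)\,dy,\qquad0<s<t .
\]
Then $a(0^+)=(|\nabla u|^2/u^2)(x,t)$, and $\int_0^ta\le\ln(M/u(x,t))$ as in
\eqref{entropy}. Bochner's formula and Jensen's inequality give (see
\cite[Section 3]{BBG})
\[
a'\ge\frac2n\big[(a-Y)^2-nka\big].
\]
So $\sqrt a$ can decrease only while it lies in the set
$\{z>0:|z^2-Y|<\sqrt{nk}\,z\}$, which is an interval of length at most $\sqrt{nk}$.
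Therefore $\sqrt{a(s)}\ge\sqrt{a(0^+)}-\sqrt{nk}$ for all $s$, and \eqref{exact}
follows by integration.

\end{document}
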